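\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=15.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lie}[1]{{\mathfrak{#1}}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\tr}{tr}

\title[Orbit closures and isotropy groups]{Orbit closures and isotropy groups
in Hamiltonian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a complex reductive group $G=K^\mbb{C}$ act holomorphically on a possibly
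non-compact K\"ahler manifold with a $K$--moment map. Gilligan, Miebach and
Oeljeklaus showed that the orbit closures are complex-analytic and that the
isotropy groups are algebraic. We obtain both statements from one volume
estimate for the graph of an orbit map, proved with Stokes' theorem. We also
shorten the proof of their criterion for $G/H$ to be K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

The complexification $G=K^\mbb{C}$ of a compact Lie group $K$ is called a
complex reductive group. Such a group is linear algebraic, but its holomorphic
actions need not resemble algebraic ones. Already $\mbb{C}^*$ acts on compact
complex tori with infinite discrete isotropy groups, or with orbits that are not
locally closed. One therefore looks for geometric conditions on the manifold
which exclude this behavior.

Several such conditions are classical for homogeneous spaces. Barth and Otte
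\cite{BaOt} found that $H$ must be algebraic if holomorphic functions separate
the points of $G/H$. For a semisimple group $S$, Berteloot and Oeljeklaus
(\cite{Bert}, \cite{BerO}) reached the same conclusion from the existence of a
K\"ahler form on $S/H$.

Gilligan, Miebach and Oeljeklaus \cite{GMO} treated arbitrary
\emph{Hamiltonian} $G$--manifolds, that is, K\"ahler $G$--manifolds with a
$K$--moment map. They proved that every orbit is locally subanalytic and locally
closed, that its boundary consists of orbits of smaller dimension, and that its
closure is complex-analytic. From this they derived Huckleberry's conjecture
that the isotropy groups are algebraic. As an application they showed, for
connected $G$ with commutator group $S$, that $G/H$ is K\"ahler precisely when
$S\cap H$ is algebraic and $SH$ is closed. These are Theorems~3.5, 4.7 and~5.1
of \cite{GMO}. The purpose of this note is to give simpler proofs of all three.

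The argument in \cite{GMO}, which is the only earlier one known to us, starts
from semistable quotients for a maximal torus (\cite{HeLo}). A result of
Heinzner, Migliorini and Polito \cite{HeMiPo} and Hironaka's theory then show
that the orbits are locally subanalytic, and a volume bound for subanalytic sets
makes Bishop's extension theorem applicable to them. The isotropy groups require
a second argument, involving a criterion from \cite{BaOt}, the Jordan
decomposition, the Jacobson--Morozov theorem and a case-by-case study of
subgroups of ${\rm SL}(2,\mbb{C})\times(\mbb{C}^*)^l$.

Of these tools we keep only Bishop's theorem. We place $G$ in a projective space
$\mbb{P}$ and show directly that the graph of an orbit map $G\to X$ has locally
finite volume in $\mbb{P}\times X$. Its closure is thus analytic. Projecting
this closure to $X$ gives the orbit closure, which is analytic by Remmert's
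theorem. The fiber of the projection over the base point is projective by Chow's
theorem, and its affine part is the isotropy group.

Two known ideas enter. Closing up graphs over a compactification of the group is
the point of view of Sommese \cite{Som}, Fujiki \cite{Fu} and Lieberman
\cite{Lie} for compact $X$. The volume estimate rests on the invariance of the
Duistermaat--Heckman measure under cobordism. This was observed by Guillemin and
Sternberg, and extended to proper moment maps in the work of Ginzburg, Guillemin
and Karshon, see \cite[Proposition~9.4]{Ka} and \cite[Section~4]{HaKa}. We prove
the case we need in a few lines. What is new here is the homotopy
\eqref{Eqn:homotopy}, which turns this invariance into a volume bound without
any compactness or properness assumption on $X$ or its moment map.

Section~2 fixes the notation and contains two elementary lemmas. The volume
estimate and the theorem on orbit closures are proved in Section~3, and the
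algebraicity of isotropy groups in Section~4. Section~5 deals with homogeneous
K\"ahler manifolds. There a projectivized vector bundle takes the place of the
smooth equivariant compactification and of Blanchard's theorem used in
\cite{GMO}.

\section{Moment maps}

Throughout, $G=K^\mbb{C}$ is a complex reductive group of complex dimension $n$,
possibly disconnected, and $\lie{k}$ is the Lie algebra of $K$. The polar
decomposition $K\times\lie{k}\to G$, $(k,\xi)\mapsto ke^{i\xi}$, is a
diffeomorphism. On a $K$--manifold $X$, the real vector field with flow
$e^{t\xi}$ is denoted by $\xi_X$. Our K\"ahler forms satisfy $\omega(v,Jv)>0$
for $v\neq0$.

\begin{defn}
A \emph{Hamiltonian $G$--manifold} is a complex manifold $X$ with a holomorphic
$G$--action, a $K$--invariant K\"ahler form $\omega$, and a smooth
$K$--equivariant map $\mu\colon X\to\lie{k}^*$ whose components
$\mu^\xi=\langle\mu,\xi\rangle$ satisfy $d\mu^\xi=\iota_{\xi_X}\omega$ for all
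$\xi\in\lie{k}$. One calls $\mu$ the \emph{moment map}.
\end{defn}

The derivative of $t\mapsto\mu^\xi(e^{it\xi}\cdot x)$ is
$\omega(\xi_X,J\xi_X)\geq0$. This gives the familiar inequality
\begin{equation}\label{Eqn:monotone}
\mu^\xi(e^{it\xi}\cdot x)\geq\mu^\xi(x)\qquad\text{for }t\geq0.
\end{equation}

\begin{ex}
A product of Hamiltonian $G$--manifolds is Hamiltonian: add the forms and the
moment maps. A representation space $E$ of $G$ with a $K$--invariant hermitian
product is Hamiltonian for the flat form $\omega_E$ and
$\mu_E^\xi(v)=\frac12\omega_E(\xi v,v)$. So is $\mbb{P}(E)$ with the
Fubini--Study form.
\end{ex}

\begin{rem}
For a connected semisimple group $G$, any K\"ahler manifold with a holomorphic
$G$--action can be made Hamiltonian. Indeed, averaging makes the form
$K$--invariant, and a symplectic action of a compact connected semisimple group
has an equivariant moment map (\cite[Theorem~26.1]{GS}).
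\end{rem}

Take the direct sum of a faithful unitary representation of $K$ and its dual. It
realizes $G$ as an algebraic subgroup of some ${\rm SL}(m,\mbb{C})$ with
$K\subset{\rm SU}(m)$. In particular, $G$ is Zariski closed in the matrix space
\begin{equation*}
V:=\mbb{C}^{m\times m}.
\end{equation*}
We let $G$ act on $V$ by left multiplication and use the hermitian product
$\tr(v^*w)$, so that $\omega_V(v,w)=\operatorname{Im}\tr(v^*w)$ and
$\mu_V^\xi(v)=\frac12\tr(v^*i\xi v)$. The induced norm on $\lie{k}\subset V$ and
the dual norm on $\lie{k}^*$ are invariant under the adjoint and coadjoint
actions of $K$.

\begin{lem}\label{Lem:growth}
We have $\mu_V^\xi(e^{i\xi})\geq|\xi|^2$ for all $\xi\in\lie{k}$.
\end{lem}

\begin{proof}
By the choice of the representation, the list $\lambda_1,\dotsc,\lambda_m$ of
eigenvalues of the hermitian matrix $i\xi$ is symmetric about $0$. Hence
\begin{equation*}
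\mu_V^\xi(e^{i\xi})=\frac12\sum_j\lambda_je^{2\lambda_j}
=\frac12\sum_j\lambda_j\sinh(2\lambda_j)\geq\sum_j\lambda_j^2=|\xi|^2.\qedhere
\end{equation*}
\end{proof}

The second lemma is the cobordism invariance mentioned in the introduction.

\begin{lem}\label{Lem:Stokes}
Let $(Y,\omega_Y,\mu_Y)$ be a Hamiltonian $G$--manifold. Let
$F\colon[0,1]\times G\to Y$, $(t,g)\mapsto F_t(g)$, be a smooth map such that
$F_t(kg)=k\cdot F_t(g)$ for $k\in K$ and such that $\mu_Y\circ F$ is proper.
Then for every $\chi\in\mathcal{C}_c^\infty(\lie{k}^*)$
\begin{equation*}
\int_GF_1^*\bigl(\chi(\mu_Y)\,\omega_Y^n\bigr)=
\int_GF_0^*\bigl(\chi(\mu_Y)\,\omega_Y^n\bigr),
\end{equation*}
and both integrands have compact support.
\end{lem}

\begin{proof}
On $M:=[0,1]\times G$ put $\Omega:=F^*\omega_Y$ and $\nu:=\mu_Y\circ F$. The
equivariance of $F$ gives $\iota_{\xi_M}\Omega=d\nu^\xi$. Since
$\dim_\mbb{R}M=2n+1$, the form $\Omega^{n+1}$ vanishes, and therefore
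\begin{equation*}
0=\iota_{\xi_M}\Omega^{n+1}=(n+1)\,d\nu^\xi\wedge\Omega^n
\qquad\text{for all }\xi\in\lie{k}.
\end{equation*}
By the chain rule, $\chi(\nu)\,\Omega^n$ is closed. Its support is compact
because $\nu$ is proper. Now apply Stokes' theorem.
\end{proof}

\section{Closures of $G$--orbits}

Let $(X,\omega,\mu)$ be a Hamiltonian $G$--manifold and let $x\in X$. The
following estimate is the heart of the proof.

\begin{prop}\label{Prop:volume}
Let $\varphi\colon G\to X$, $g\mapsto g\cdot x$, be the orbit map. Then
\begin{equation*}
\int_{\varphi^{-1}(C)}\varphi^*\omega^n<\infty
\qquad\text{for every compact set }C\subset X.
\end{equation*}
\end{prop}

\begin{proof}
Fix $\chi\in\mathcal{C}_c^\infty(\lie{k}^*)$ with $\chi\geq0$ and $\chi=1$ on
$\mu(C)$. Give $Y:=X\times V$ the form $\omega_Y=\omega+\omega_V$ and the moment
map $\mu_Y=\mu+\mu_V$. For $0<\eps\leq1$ define a $K$--equivariant homotopy
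$F\colon[0,1]\times G\to Y$ by
\begin{equation}\label{Eqn:homotopy}
F_t(ke^{i\xi}):=\bigl(ke^{it\xi}\cdot x,\ \eps^tke^{i\xi}\bigr).
\end{equation}
By \eqref{Eqn:monotone} and Lemma~\ref{Lem:growth},
\begin{equation*}
\mu_Y^\xi\bigl(F_t(e^{i\xi})\bigr)
=\mu^\xi(e^{it\xi}\cdot x)+\eps^{2t}\mu_V^\xi(e^{i\xi})
\geq\mu^\xi(x)+\eps^2|\xi|^2.
\end{equation*}
Together with equivariance this yields
$\bigl|\mu_Y\bigl(F_t(ke^{i\xi})\bigr)\bigr|\geq\eps^2|\xi|-|\mu(x)|$, so
$\mu_Y\circ F$ is proper. As $F_1(g)=(g\cdot x,\eps g)$, Lemma~\ref{Lem:Stokes}
says that
\begin{equation*}
\int_G\chi\bigl(\mu\circ\varphi+\eps^2\mu_V\bigr)\,
\bigl(\varphi^*\omega+\eps^2\omega_V\bigr)^n
=\int_GF_0^*\bigl(\chi(\mu_Y)\,\omega_Y^n\bigr).
\end{equation*}
The right-hand side is a finite number $c$ independent of $\eps$, because $\eps$
does not occur in $F_0$. The integrand on the left is non-negative, because
$\varphi$ is holomorphic and hence $\varphi^*\omega+\eps^2\omega_V$ is a
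K\"ahler form on $G$. Letting $\eps\to0$, we obtain
$\int_G\chi(\mu\circ\varphi)\,\varphi^*\omega^n\leq c$ from Fatou's lemma.
\end{proof}

We combine this estimate with two classical theorems, due to Bishop \cite{Bi}
and Remmert \cite{Re}. A textbook reference for both is \cite{Ch}.

\begin{thm}[Bishop]
Let $B$ be an analytic subset of a hermitian manifold $M$, and let $A$ be an
analytic subset of $M\setminus B$ of pure dimension $n$. If $A\cap C$ has finite
$2n$--dimensional volume for every compact $C\subset M$, then $\ol{A}$ is an
analytic subset of $M$ of pure dimension $n$.
\end{thm}

\begin{thm}[Remmert]
Let $A$ be an analytic set of pure dimension $n$ and let $p$ be a proper
holomorphic map from $A$ to a complex manifold. Then the fiber dimension
$\delta(a):=\dim_ap^{-1}(p(a))$ is upper semicontinuous, and $p(A)$ is an
analytic subset of dimension $n-\min\delta$.
\end{thm}

We regard $V$ as an affine chart of $\mbb{P}:=\mbb{P}(\mbb{C}\oplus V)$, on
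which $G$ acts by $g\cdot[a:v]=[a:gv]$. Since $G$ is closed in $V$, the graph
\begin{equation*}
\Gamma:=\{(g,g\cdot x);\ g\in G\}
\end{equation*}
is a closed $n$--dimensional complex submanifold of $V\times X$.

\begin{prop}\label{Prop:graph}
The closure $\ol\Gamma$ of $\Gamma$ in $\mbb{P}\times X$ is analytic of pure
dimension $n$, and $\ol\Gamma\cap(V\times X)=\Gamma$.
\end{prop}

\begin{proof}
In the Hamiltonian $G$--manifold $\mbb{P}\times X$, the orbit map of the point
$(I_m,x)$ sends $G$ biholomorphically onto $\Gamma$. The volume form of $\Gamma$
is the $n$-th power of the K\"ahler form divided by $n!$. Thus
Proposition~\ref{Prop:volume}, applied to $\mbb{P}\times X$, shows that $\Gamma$
has finite volume in each compact subset of $\mbb{P}\times X$. Bishop's theorem
with $B=(\mbb{P}\setminus V)\times X$ gives the first claim. The second holds
because $\Gamma$ is closed in $V\times X$.
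\end{proof}

The theorem on orbits follows by projecting to $X$.

\begin{thm}\label{Thm:orbits}
For every point $x$ of a Hamiltonian $G$--manifold $X$ the following hold.
\begin{enumerate}
\item The closure $\ol{G\cdot x}$ is a complex-analytic subset of $X$.
\item The boundary $\ol{G\cdot x}\setminus G\cdot x$ is complex-analytic, and
all orbits in it have dimension less than $\dim G\cdot x$.
\item The orbit $G\cdot x$ is locally closed and semianalytic, in particular
subanalytic, in $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $d:=\dim G\cdot x$. The projection $p\colon\ol\Gamma\to X$ is proper since
$\mbb{P}$ is compact, so its image is $A:=\ol{G\cdot x}$. On the dense open
subset $\Gamma$ of $\ol\Gamma$ the fibers of $p$ are cosets of the isotropy
group $G_x$, which has dimension $n-d$. By Remmert's theorem, $n-d$ is the
minimal fiber dimension and $A$ is analytic of dimension $d$. This proves (1).

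The set $A$ is $G$--stable, and so is its singular locus, which has dimension
less than $d$. An orbit in $A$ of dimension at least $d$ therefore lies in the
regular part of $A$ and is open there. It then meets the dense subset $G\cdot x$
and coincides with it. Hence
\begin{equation*}
A\setminus G\cdot x=A\cap\{y\in X;\ \dim G\cdot y<d\}.
\end{equation*}
The last set is defined by a rank condition on the holomorphic vector fields of
the action, so it is analytic. This proves (2). Thus $G\cdot x$ is the
difference of two closed analytic sets, which gives (3).
\end{proof}

By the remark in Section~2 we have the following special case.

\begin{cor}\label{Cor:semisimple}
The conclusions of Theorem~\ref{Thm:orbits} hold for every holomorphic action of
a connected semisimple complex Lie group on a K\"ahler manifold.
\end{cor}

\section{Isotropy groups of Hamiltonian $G$--manifolds}

We now look at a fiber of the projection $\ol\Gamma\to X$. Recall Chow's theorem
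that an analytic subset of a projective space is algebraic (see \cite{Ch}). For
the converse direction we need Chevalley's theorem (\cite[Theorem~5.1]{Bo}): an
algebraic subgroup $Q$ of a linear algebraic group $R$ is the stabilizer of a
point of $\mbb{P}(E)$ for some rational representation $E$ of $R$. In
particular, there is an equivariant holomorphic immersion $R/Q\to\mbb{P}(E)$.

\begin{thm}\label{Thm:isotropy}
All isotropy groups of a Hamiltonian $G$--manifold are algebraic. For a closed
complex subgroup $H\subset G$, the manifold $G/H$ admits the structure of a
Hamiltonian $G$--manifold if and only if $H$ is algebraic.
\end{thm}

\begin{proof}
Let $x$ and $\Gamma$ be as in Section~3. By Proposition~\ref{Prop:graph} the set
$\{v\in\mbb{P};\ (v,x)\in\ol\Gamma\}$ is analytic in $\mbb{P}$, hence algebraic,
and its intersection with $V$ is $G_x$. So $G_x$ is algebraic. Taking
$x=eH\in G/H$ gives one half of the second statement. If, conversely, $H$ is
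algebraic, we pull back the Fubini--Study form and its moment map by an
equivariant immersion $G/H\to\mbb{P}(E)$.
\end{proof}

\begin{rem}
If $H$ is discrete, Proposition~\ref{Prop:volume} alone shows that $H$ is
finite. In this case $G\to G/H$ is a covering with $|H|$ sheets, and for a small
closed ball $C$ the integral equals $|H|\int_C\omega^n$.
\end{rem}

For semisimple groups we recover the theorem of \cite{Bert} and \cite{BerO}.

\begin{cor}\label{Cor:BO}
A connected semisimple complex Lie group $S$ acting holomorphically on a
K\"ahler manifold has algebraic isotropy groups. In particular, $S/H$ is
K\"ahler exactly when $H$ is algebraic.
\end{cor}

\section{K\"ahler forms on homogeneous manifolds}

In this section $G$ is connected. We write $S$ for its commutator group, which
is connected and semisimple, and $\lie{z}$ for the Lie algebra of its center, so
that $G=S\exp(\lie{z})$. In the proof below, the argument for necessity and the
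idea of passing to a bundle over a compact torus are taken from \cite{GMO}.

\begin{thm}
For a closed complex subgroup $H\subset G$ the following are equivalent.
\begin{enumerate}
\item There is a K\"ahler form on $X=G/H$.
\item The group $L:=S\cap H$ is algebraic and $SH$ is closed in $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $L$ is algebraic by Corollary~\ref{Cor:BO}. Since $S$ is
normal, $G$ permutes the $S$--orbits in $X$ transitively, so their dimensions
agree. By Corollary~\ref{Cor:semisimple} their boundaries are empty. Hence $SH$,
the preimage of $S\cdot eH$ in $G$, is closed.

Assume (2). We first write $X$ as a quotient of a product. The group
$D:=\{z\in\lie{z};\ e^z\in SH\}$ is closed in $\lie{z}$. It is the projection of
the complex Lie group $\{(s,z)\in S\times\lie{z};\ se^z\in H\}$, so its identity
component $D^0$ is a complex subspace. Choose a complex complement $W$ of $D^0$
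in $\lie{z}$. Then $\Lambda:=W\cap D$ is discrete, and $S\times W$ acts
transitively on $X$ through $(s,w)\mapsto se^w$. Let $N$ be the normalizer of
$L$ in $S$. As $H$ normalizes $L$ and $\exp(\lie{z})$ is central,
\begin{equation*}
\alpha(\lambda):=\{s\in S;\ se^\lambda\in H\}
\end{equation*}
defines a homomorphism $\alpha\colon\Lambda\to N/L$. The isotropy group of $eH$
in $S\times W$ consists of the pairs $(s,\lambda)$ with $\lambda\in\Lambda$ and
$s\in\alpha(\lambda)$. Consequently
\begin{equation*}
X\cong(S/L\times W)/\Lambda,\qquad\text{where }
\lambda\cdot(sL,w)=\bigl(s\alpha(\lambda),w+\lambda\bigr).
\end{equation*}

Let $A$ be the Zariski closure of $\alpha(\Lambda)$ in the linear algebraic
group $N/L$. It is Abelian and acts algebraically on $S/L$ by right
multiplication. Thus $S/L$ is a homogeneous variety of $S\times A$, and
Chevalley's theorem provides a representation $E$ of $S\times A$ and an
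equivariant immersion $S/L\to\mbb{P}(E)$. Let $\Lambda$ act on $E$ through
$\alpha$. It suffices to find a $\Lambda$--invariant K\"ahler form on
$\mbb{P}(E)\times W$, since its pull-back to $S/L\times W$ descends to $X$.

Complete $\Lambda$ to a lattice $\Lambda\oplus\Lambda'$ of full rank in $W$, and
let $\Lambda'$ act trivially on $E$. The quotient of $\mbb{P}(E)\times W$ by
this lattice is the projectivization of a holomorphic vector bundle over a
compact complex torus. It is K\"ahler by the standard argument: a hermitian
metric on the vector bundle induces a metric on $\mathcal{O}(1)$ whose curvature
form is positive on the fibers, and by compactness this form becomes positive
after adding a large multiple of the pull-back of a flat K\"ahler form on the
torus. Its lift to $\mbb{P}(E)\times W$ is the required form.
\end{proof}

\end{document}
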